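\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Qch}{\mathsf{Qch}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
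\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\lra}{\longrightarrow}

\title{Thickenings of $\Z$-algebras and abelian varieties in non-commutative projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B$ be the twisted homogeneous coordinate ring of an abelian variety of Picard number one and dimension $g \geq 2$, with respect to a translation of infinite order. We show that every infinitesimal thickening of $B$ carries, on the level of $\Z$-algebras, an additional grading which is bounded by the degree. It follows that $B$ is not the quotient of a noetherian Artin-Schelter regular algebra, of any dimension, by an ideal with the Artin-Rees property. With no hypothesis on the ideal, we exclude regular algebras of dimension at most $2g$ and, for abelian surfaces, all quantum $\PP^4$'s.
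\end{abstract}

\section{Introduction}

Non-commutative projective spaces are usually understood through the commutative varieties they contain. The model is the Sklyanin plane \cite{AS, ATV}. One starts from a plane cubic and deforms its coordinate ring by twisting with a translation. The polynomial ring follows this deformation and becomes an Artin-Schelter regular algebra, which is determined by the cubic and the translation. The same data classify geometric helices on non-commutative planes \cite{BP}, and the deformation theory of $\Z$-algebras in \cite{DL} explains why the two descriptions agree.

The first half of this construction makes sense in every dimension. An abelian variety $X$, an ample line bundle $L$ and a translation $\sigma$ give a twisted homogeneous coordinate ring $B = B(X, L, \sigma)$ \cite{AV}. It is a noetherian domain and a flat deformation of the section ring of $L$. If the orbits of $\sigma$ are dense, then $B$ is projectively simple \cite{RRZ}. This paper is about the second half: does $X$ sit in a non-commutative projective space? In other words, is there a noetherian regular algebra $A$ with a graded homomorphism $A \to B$ which is surjective in large degree? By \cite{RZ}, such homomorphisms are how invariant subvarieties of the point scheme appear, when $A$ is strongly noetherian and generated in degree one. The Feigin-Odesskii algebras give examples in which $X$ is a power of an elliptic curve \cite{CKS}, but there the orbits of $\sigma$ are dense only when $X$ is a curve.

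We suppose that $X$ has Picard number one and dimension $g \geq 2$, and that $\sigma$ has infinite order. Our main result is that \emph{no such $A$ exists for which the kernel $I$ of $A \to B$ has the Artin-Rees property} (Theorem \ref{main}). There is no restriction on the dimension of $A$ or on the degrees of its generators and relations. The Artin-Rees property holds for all ideals in commutative noetherian rings, and for the ideal of the elliptic curve in the Sklyanin plane. So the statement fails both for $\sigma = 1$ and for $g = 1$.

With no hypothesis on $I$, we prove that the dimension of $A$ is at least $2g+1$, and that for $g = 2$ the algebra $A$ is not a quantum $\PP^4$ (Theorem \ref{small}). The bound $2g+1$ is classical for polynomial rings, where it is attained only by plane cubics and by the abelian surfaces in $\PP^4$ of Horrocks and Mumford \cite{HM, VdV2}. Thus, unlike a plane cubic, a general Horrocks-Mumford surface has no Sklyanin algebra. We have not been able to remove the Artin-Rees hypothesis in general, and the unrestricted question remains open (Remark \ref{open}).

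The proof uses deformations of $\Z$-algebras. In \cite{DL}, deforming a $\Z$-algebra is shown to be the same as deforming its category of quasi-coherent modules, provided that $\Ext^{1,2}(\cO(m), \cO(n))$ vanishes for $m \leq n$. On an abelian variety, this condition fails exactly for $m = n$. We use the same comparison with coefficients in the conormal bimodules $I^j/I^{j+1}$. What separates the $\Z$-algebra from the category is then the first cohomology of a semi-homogeneous bundle of non-zero slope. This group can be non-zero on an elliptic curve, but it vanishes for $g \geq 2$. As a result, every thickening of $X$ can be linearized. For the contradiction that follows, the closest classical model is Van de Ven's theorem that only linear subspaces of $\PP^n$ have a split normal sequence \cite{VdV1}.

In \S \ref{parbim}, we show that a noetherian $B$-bimodule is given by semi-homogeneous bundles on graphs of translations, and we attach rational slopes to it. In \S \ref{parthick}, we prove that for any noetherian $A$ the decomposition by slopes lifts from the bimodules $I^j/I^{j+1}$ to the saturated $\Z$-algebra of $A/I^m$, and that slopes never exceed degrees (Theorem \ref{linear}). In \S \ref{parreg}, we take $A$ to be regular, and we show that Serre duality requires a slope larger than this bound allows.

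\section{Bimodules and their slopes}\label{parbim}

In this section we translate bimodules over $B$ into sheaves on $X \times X$, following \cite{AV}. Since $\sigma$ has dense orbits, these sheaves turn out to be of a very restricted form (Proposition \ref{noeth}).

\subsection{Setting}\label{parset}

Throughout, $k$ is an algebraically closed field of characteristic zero, and graded algebras are connected. We fix an abelian variety $X$ of dimension $g \geq 2$ and Picard number one, an ample line bundle $L$, and a point $\tau \in X$ of infinite order. We write $t_y$ for translation by $y$, and put $\sigma = t_{\tau}$ and $D = (L^g)/g!$. Since $X$ is simple, the multiples of $\tau$ are dense.

Define line bundles $L_n$ for $n \in \Z$ by $L_0 = \cO_X$ and $L_{n+1} = L_n \otimes \sigma^{n\ast}L$. Then
$$B = \bigoplus_{n \geq 0} H^0(X, L_n),$$
and $\dim B_n = Dn^g$ for $n > 0$. The opposite ring of $B$ is of the same form. The letter $C$ will denote a graded subalgebra of finite codimension in $B$.

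A \emph{$\Z$-algebra} $\ft$ consists of vector spaces $\ft(a,b)$ for $a, b \in \Z$, with associative products $\ft(a,b) \otimes \ft(b,c) \to \ft(a,c)$. We always assume that $\ft(a,a) = k$ and that $\ft(a,b) = 0$ for $b < a$. We call $b - a$ the \emph{gap}, and write $\ft_+$ for the part of positive gap. A graded algebra $R$ gives a $\Z$-algebra $\fr(a,b) = R_{b-a}$, and a graded bimodule $M$ gives an $\fr$-bimodule $M(a,b) = M_{b-a}$. In particular, $B$ and $C$ give $\fb$ and $\fc$, with
$$\fb(a,b) = \Hom(L_a, L_b) \qquad \text{for } a \leq b.$$

\subsection{Sheafification}\label{parsheaf}

The sequence $\cP = (L_a)_a$ is a right $\fc$-module in $\Qch(X)$, and $\cP^{\vee} = (L_b^{-1})_b$ is a left $\fc$-module. By \cite{AV} and \cite[\S 2]{AZ}, the functors
$$\pi_l = \cP \otimes_{\fc} - \qquad \text{and} \qquad \pi_r = - \otimes_{\fc} \cP^{\vee}$$
identify $\Qch(X)$ with the categories of left and right modules modulo torsion. In particular, they are exact, and $\pi_l(\Hom(L_{\bullet}, \cF)) \cong \cF$. They do not change if we restrict scalars to a smaller $C$.

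For a $\fc$-bimodule $N$, we put
$$\pi N = \cP \otimes_{\fc} N \otimes_{\fc} \cP^{\vee} \in \Qch(X \times X).$$
The functor $\pi$ is exact, as one sees on products of affine open sets. It kills the bimodules which vanish for large gaps. It sends the projective bimodule $\fc(-,a) \otimes \fc(b,-)$ to $L_{a,b} = L_a \boxtimes L_b^{-1}$, and its right adjoint is given by
$$\Gamma \cN(a,b) = \Hom(L_{a,b}, \cN).$$

\subsection{Slopes}

A vector bundle $\cE$ on $X$ is \emph{semi-homogeneous} if for every $x \in X$ there is a $P \in \Pic^0(X)$ with $t_x^{\ast}\cE \cong \cE \otimes P$. Suppose that $\cE$ has rank $r$ and that $\det \cE$ is numerically equivalent to $r\lambda L$. By \cite[\S\S 6, 7]{Mu}, there is an isogeny $f$ such that $f^{\ast}\cE$ is filtered by line bundles numerically equivalent to $\lambda f^{\ast}L$. Hence $\chi(\cE) = rD\lambda^g$. Moreover, $\cE$ has cohomology only in degree $0$ if $\lambda > 0$, and only in degree $g$ if $\lambda < 0$.

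For $y \in X$, let $\Delta_y = \{(x, x+y)\} \subseteq X \times X$, identified with $X$ by the first projection. We say that $\Delta_y$ has \emph{slope} $\mu \in \Q$ if $y + \mu\tau = 0$ in $X \otimes \Q$. If the slope exists, it is unique, and it is additive in $y$. Different graphs $\Delta_y$ are disjoint.

\begin{definition}
A coherent sheaf on $X \times X$ is \emph{admissible} if it is a finite iterated extension of sheaves $\cE$ of the following form: $\cE$ is a semi-homogeneous bundle on a graph of some slope $\mu$, and $\det \cE$ is numerically equivalent to $-\mathrm{rk}(\cE)\mu L$.

A $\fc$-bimodule $N$ is \emph{admissible} if $\pi N$ is admissible and the unit $N \to \Gamma\pi N$ is bijective for all sufficiently large gaps.
\end{definition}

An admissible sheaf decomposes as $\cN = \bigoplus_{\mu} \cN^{\mu}$, where $\cN^{\mu}$ is supported on graphs of slope $\mu$. If $\cN = \cN^{\mu}$, we call $\cN$ \emph{pure of slope $\mu$}, and we use the same words for an admissible bimodule with this sheaf. For example, the shifted bimodule $C(-n)$ is pure of slope $n$. The facts above give
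\begin{equation}\label{vanish}
\Ext^i(L_{a,b}, \cN^{\mu}) = 0 \qquad \text{if} \quad
\begin{cases} b - a > \mu \text{ and } i \neq 0, & \text{or} \\ b - a < \mu \text{ and } i \neq g. \end{cases}
\end{equation}
They also show that for large gaps, an admissible bimodule satisfies
\begin{equation}\label{hilb}
\dim N(a,b) = D\sum_{i = 1}^r (b - a - \mu_i)^g,
\end{equation}
where $\mu_1, \dots, \mu_r$ are its slopes, repeated according to rank.

\begin{proposition}\label{noeth}
Let $M$ be a graded $C$-bimodule which is finitely generated on both sides. Then $M$ is admissible.
\end{proposition}

\begin{proof}
The map $M \to B \otimes_C M \otimes_C B$ has finite dimensional kernel and cokernel, so we may assume that $C = B$.

The bigraded ring $S = B\op \otimes B$ is noetherian (\cite[Cor.\ 3.5]{Ke}, building on \cite{Ch}). Let $M'$ be the part of the $\fb$-bimodule $M$ with $a \leq 0 \leq b$. Then $\pi M' = \pi M$. Suppose that $B$ is generated in degrees at most $w$. For large $n$ we have
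$$M_n = \sum_{e=1}^w B_eM_{n-e} = \sum_{e=1}^w M_{n-e}B_e,$$
so $M'$ is a finitely generated $S$-module. Choose a resolution $F_{\bullet}$ of $M'$ by finitely generated free modules. Then $\pi F_{\bullet}$ resolves $\pi M$ by finite sums of line bundles $L_{a',b'}$, so $\pi M$ is coherent.

For $a \ll 0$, $b \gg 0$ and $j \leq 2g+2$, the complex $\RHom(L_{a,b}, \pi F_j)$ is $F_j(a,b)$, placed in degree zero. It follows that $\RHom(L_{a,b}, \pi M) = M(a,b)$ for $a \ll 0$ and $b \gg 0$. The autoequivalence
$$T = (L \boxtimes L^{-1}) \otimes (\sigma \times \sigma)^{\ast}(-)$$
sends $L_{a,b}$ to $L_{a+1,b+1}$. The equalities $M(a,b) = M(a+1,b+1)$ therefore give $T(\pi M) \cong \pi M$, and they show that the unit is bijective for all large gaps.

We have $\chi(\pi M \otimes L_{-n,n}^{-1}) = \dim M_{2n} = O(n^g)$, so the support of $\pi M$ has dimension at most $g$. It is invariant under $\sigma \times \sigma$, and hence under the diagonal action of $X$. So it is a finite union of graphs $\Delta_y$. Filter the summand supported on $\Delta_y$ by the powers of the ideal of $\Delta_y$. This filtration is preserved by $T$, so every non-zero layer is a coherent sheaf $\cE$ on $X$ with
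\begin{equation}\label{equiv}
\sigma^{\ast}\cE \cong \cE \otimes t_y^{\ast}L \otimes L^{-1}.
\end{equation}
The locus where $\cE$ is not locally free is $\sigma$-invariant, and hence empty. The points $x$ for which $t_x^{\ast}\cE$ is a twist of $\cE$ by an element of $\Pic^0(X)$ form a constructible, hence closed, subgroup. It contains $\tau$, so $\cE$ is semi-homogeneous.

Finally, let $r$ be the rank of $\cE$, and define $\mu$ by requiring $\det \cE$ to be numerically equivalent to $-r\mu L$. Let $\phi_L \colon X \to \Pic^0(X)$ be the isogeny defined by $L$. Taking determinants in \eqref{equiv} gives $-r\mu\phi_L(\tau) = r\phi_L(y)$ in $\Pic^0(X) \otimes \Q$. So $\Delta_y$ has slope $\mu$.
\end{proof}

\subsection{Tensor products}

For $\cN$ admissible and $\cY \in \Qch(X \times X)$, consider the convolution
$$\cN \circ \cY = \pr_{13\ast}(\pr_{12}^{\ast}\cN \otimes \pr_{23}^{\ast}\cY).$$
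It is exact in $\cY$, because $\cN$ is flat and has finite support over both factors. If $\cN$ and $\cY$ are supported on $\Delta_y$ and $\Delta_{y'}$, then $\cN \circ \cY$ is supported on $\Delta_{y+y'}$.

\begin{lemma}\label{conv}
Let $N$ be an admissible bimodule and $Y$ a bounded above complex of $\fc$-bimodules. There is a natural quasi-isomorphism $\pi(N \otimes^L_{\fc} Y) \cong \pi N \circ \pi Y$.
\end{lemma}

\begin{proof}
Put $\cF_b = \pr_{1\ast}(\pi N \otimes \pr_2^{\ast}L_b)$. For $a \ll 0$ we have $N(a,b) = \Hom(L_a, \cF_b)$, so $\pi_l N(-,b) \cong \cF_b$, naturally in $b$ and $N$. For $Y = \fc(-,b) \otimes \fc(c,-)$, both sides are therefore $\cF_b \boxtimes L_c^{-1}$. In general, resolve $Y$ by direct sums of such bimodules.
\end{proof}

\section{Linearization of thickenings}\label{parthick}

In this section we lift the decomposition by slopes from bimodules to nilpotent extensions of $\fc$ (Theorem \ref{linear}). As usual \cite{Ge}, the obstructions are Hochschild classes. We compute them on $X \times X$, where they vanish by disjointness of supports and by \eqref{vanish}. Regularity plays no role yet.

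\subsection{Thickenings and bar complexes}

\begin{definition}
A \emph{thickening} of $\fc$ is a $\Z$-algebra $\ft$ with ideals
$$\ft = J_0 \supseteq J_1 \supseteq \dots \supseteq J_m = 0$$
such that $J_iJ_j \subseteq J_{i+j}$, $\ft/J_1 = \fc$, and the \emph{layers} $J_i/J_{i+1}$ are admissible $\fc$-bimodules.

A thickening is \emph{weighted} if it has a decomposition $\ft = \bigoplus_{\nu \in \Q} \ft^{\nu}$, with finitely many non-zero terms, such that:
\begin{enumerate}
\item $\ft^{\nu}\ft^{\nu'} \subseteq \ft^{\nu + \nu'}$, and the ideals $J_i$ are homogeneous;
\item $\fc$ has weight zero, and the part of weight $\nu$ of each layer is pure of slope $\nu$.
\end{enumerate}
\end{definition}

Let $\ft \to \fc$ be a morphism of $\Z$-algebras and $E$ a $\fc$-bimodule. We write $K(\ft, E)$ for the image under $\pi$ of the normalized bar complex of $\ft$ with coefficients in $\fc$ and $E$. Explicitly,
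$$K_j(\ft, E) = \bigoplus_{a_0 < \dots < a_j} \ft(a_0,a_1) \otimes \dots \otimes \ft(a_{j-1},a_j) \otimes \big(L_{a_0} \boxtimes \pi_r E(a_j,-)\big).$$
Its homology is $\pi \Tor^{\ft}_j(\fc, E)$. If $\ft$ is weighted, then $K(\ft, E)$ is a direct sum of subcomplexes $K^{\nu}(\ft, E)$, according to the total weight of the factors in $\ft$.

\begin{lemma}\label{bar}
Let $E$ be an admissible bimodule which is pure of slope $\lambda$.
\begin{enumerate}
\item If $\ft$ is a weighted thickening, then each $H_j(K^{\nu}(\ft, E))$ is supported on finitely many graphs of slope $\nu + \lambda$.
\item Let $\ft \to \ft'$ be a filtered morphism of thickenings of $\fc$, which is the identity on $\fc$ and is bijective on all layers for large gaps. Then $K(\ft, E) \to K(\ft', E)$ is a quasi-isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $N = \bigoplus_{i \geq 1} J_i/J_{i+1}$. The ideals $J_i$ induce a filtration of $K(\ft, E)$, and the associated graded complex is $K(\fc \oplus N, E)$. Filter this complex by the number $p$ of tensor factors lying in $N$. The new associated graded complex is
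$$\bigoplus_{p \geq 0} \pi(N \otimes^L_{\fc} \dots \otimes^L_{\fc} N \otimes^L_{\fc} E)[p],$$
with $p$ factors $N$ in the $p$-th summand. By Lemma \ref{conv}, its homology in degree $p$ is $\pi N \circ \dots \circ \pi N \circ \pi E$. Both filtrations are finite in every homological degree, and both respect weights.

Statement (1) follows, since slopes add under convolution. In (2), the morphism induces an isomorphism on $\pi N$, and hence on the homology of the associated graded complexes.
\end{proof}

\subsection{The linearization}

\begin{theorem}\label{linear}
Let $A$ be a noetherian graded algebra and $A \to B$ a graded homomorphism with kernel $I$, whose image $C$ has finite codimension. Let $m \geq 1$, and let $\fr$ be the $\Z$-algebra of $A/I^m$, filtered by the powers of $I$.

Then there is a weighted thickening $\ft$ of $\fc$ and a filtered morphism $\fr \to \ft$, which is the identity on $\fc$ and is bijective on all layers for large gaps, such that
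$$\ft^{\nu}(a,b) = 0 \qquad \text{whenever } \nu > b - a.$$
\end{theorem}

\begin{proof}
Put $N_j = I^j/I^{j+1}$ and $\cN_j = \pi N_j$ for $0 \leq j < m$. These are admissible by Proposition \ref{noeth}. Choose $n \geq 1$ larger than all their slopes, and so large that $N_j(a,b) = \Gamma\cN_j(a,b)$ for all $j$ and all gaps $b - a \geq n$.

Let $\fs_j$ be the $\Z$-algebra of $k \oplus (A/I^j)_{\geq n}$. It is a thickening of $\fs_1$, which is the $\Z$-algebra of $k \oplus B_{\geq n}$. For positive gaps, its layers are the bimodules $N_i$ with $i < j$, truncated to gaps at least $n$.

\smallskip
\emph{Step 1: the thickenings $\fs_j$ can be weighted.}
We argue by induction on $j$, the case $j = 1$ being trivial. Suppose that $\fs_j$ is weighted. The $\Z$-algebra $\fs_{j+1}$ is a square zero extension of $\fs_j$ by the truncation of $\Gamma\cN_j$. A linear section $s$ with $s(1) = 1$ gives a Hochschild $2$-cocycle
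$$f(u,v) = s(u)s(v) - s(uv).$$

Put $K = K(\fs_j, \fs_1)$. For $p \geq 1$, the normalized Hochschild $p$-cochains of $\fs_j$ with values in this truncation are precisely the elements of $\Hom(K_p, \cN_j)$. The Hochschild differential is induced by the differential of $K$. So $f$ is a finite sum of cocycles
$$f^{\nu,\mu} \in \Hom(K^{\nu}_2, \cN_j^{\mu}).$$
We claim that $f^{\nu,\mu}$ is a coboundary if $\nu \neq \mu$.

Let $K'$ be the quotient complex $K^{\nu}/K_0^{\nu}$. Its terms are direct sums of line bundles $L_{a,b}$ with $b - a \geq n$. By \eqref{vanish}, they have no higher extensions with $\cN_j^{\mu}$. Hence the class of $f^{\nu,\mu}$ lies in
$$H^2(\Hom(K', \cN_j^{\mu})) = \Ext^2(K', \cN_j^{\mu}).$$
This group sits in an exact sequence
$$\Ext^1(K_0^{\nu}, \cN_j^{\mu}) \lra \Ext^2(K', \cN_j^{\mu}) \lra \Ext^2(K^{\nu}, \cN_j^{\mu}).$$
By Lemma \ref{bar} (1), the support of each homology sheaf of $K^{\nu}$ is disjoint from that of $\cN_j^{\mu}$. So the last term vanishes. If $\nu \neq 0$, then $K_0^{\nu} = 0$. If $\nu = 0$, then $\mu \neq 0$, and the first term is
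\begin{equation}\label{key}
\prod_{a \in \Z} \Ext^1(L_{a,a}, \cN_j^{\mu}).
\end{equation}
It vanishes by \eqref{vanish}, because $g \geq 2$. This proves the claim.

After changing $s$, we may therefore assume that $f$ preserves weights. We then define the part of weight $\nu$ of $\fs_{j+1}$ to be the sum of $s(\fs_j^{\nu})$ and the truncation of $\Gamma\cN_j^{\nu}$. This makes $\fs_{j+1}$ a weighted thickening.

\smallskip
\emph{Step 2: small gaps.}
Put $\fs = \fs_m$, with ideals $J_i$. Let $\fh(a,b)$ be the space of left $\fs$-linear maps
$$\bigoplus_{c \leq c_0} \fs(c,a) \lra \bigoplus_{c \leq c_0} \fs(c,b)$$
which preserve the index $c$, in the direct limit as $c_0 \to -\infty$. Such maps can be composed. Since $\fs$ has finitely many weights, each of them is a finite sum of homogeneous ones. So $\fh$ is a linear category graded by weights. Let $\fh_j$ consist of the maps which take values in $J_j$ for $c \ll 0$.

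The algebra $A$ is finitely generated, and $I^i$ is finitely generated as a right ideal. Hence, for fixed $a$ and $c_0$ and for $c \ll 0$,
$$J_i(c,a) = \sum_{c' \leq c_0} J_i(c,c')\,\fs(c',a).$$
It follows that an element of $\fh_j(a,b)$ sends $J_i(c,a)$ into $J_{i+j}(c,b)$ for $c \ll 0$. In particular $\fh_i\fh_j \subseteq \fh_{i+j}$.

It also follows that such an element induces a left linear map $\fs_1(c,a) \to N_j(c,b)$ for $c \ll 0$. This map vanishes precisely when the element lies in $\fh_{j+1}$. Applying $\pi_l$, we obtain injections
\begin{equation}\label{layers}
(\fh_j/\fh_{j+1})(a,b) \lra \Hom(L_a, \pi_lN_j(-,b)) = \Gamma\cN_j(a,b).
\end{equation}
They send the part of weight $\nu$ into $\Gamma\cN_j^{\nu}(a,b)$, because $\fs_1$ has weight zero.

Right multiplication defines a filtered morphism $\fr \to \fh$. On layers, its composition with \eqref{layers} is the unit $N_j \to \Gamma\cN_j$. So it is bijective on layers for gaps at least $n$. For $a < b$, let $\ft(a,b)$ be the preimage of $\fc(a,b)$ under the map $\fh(a,b) \to \Gamma\cN_0(a,b) = \fb(a,b)$. This defines a weighted thickening $\ft$ of $\fc$, through which $\fr \to \fh$ factors.

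Finally, if $\nu > b - a$, then $\Gamma\cN_j^{\nu}(a,b) = 0$ by \eqref{vanish}. So $\ft^{\nu}(a,b) = 0$ by \eqref{layers}.
\end{proof}

\begin{remark}
The group \eqref{key} is the obstruction which survives on an elliptic curve. For the Sklyanin plane, $I/I^2 \cong B(-3)$ has slope $3$ and is produced by generators of degree one. This would be impossible in a weighted thickening satisfying the bound of Theorem \ref{linear}.
\end{remark}

\section{Regular algebras}\label{parreg}

In this section $A$ is Artin-Schelter regular. Serre duality on $A$ then produces a torsion group whose slope exceeds that of its coefficients by the Gorenstein parameter (Lemma \ref{dual}). The Artin-Rees property allows us to detect this group on a thickening (Lemma \ref{detect}), where it contradicts Theorem \ref{linear}.

\subsection{Duality}

Let $A$ be a noetherian Artin-Schelter regular algebra of dimension $d$ and Gorenstein parameter $\ell$. So $A$ has global dimension $d$, and $\RHom_A(k,A) \cong k(\ell)[-d]$ on both sides.

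Put $V_j = \Tor_j^A(k,k)$, and for $0 \leq j \leq d$ let $t_j$ be the largest degree occurring in $V_j$. The least degree in $V_j$ increases strictly with $j$, and $V_j \cong V_{d-j}^{\ast}(-\ell)$. Hence
\begin{equation}\label{degrees}
0 = t_0 < t_1 < \dots < t_d = \ell.
\end{equation}
The minimal free bimodule resolution of $A$ has the form $A \otimes V_{\bullet} \otimes A$.

Suppose that $A \to B$ is a graded homomorphism which is surjective in large degree, with kernel $I$ and image $C$. Regarding $C$ as a right $A$-module, we put
$$c = d - g - 1, \qquad E = \Ext^c_A(C,A), \qquad T_j = \Tor_j^A(C,E).$$
Then $E$ is an $A$-$C$-bimodule, and the $T_j$ are $C$-bimodules.

\begin{lemma}\label{dual}
\begin{enumerate}
\item We have $c \geq 0$, and $E \cong B(\ell)$ as a right $C$-module.
\item The bimodules $T_j$ are admissible, and they are finite dimensional for $j > c$. The bimodule $T_c$ has rank one and slope $0$.
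\item Either $E/IE$ is finite dimensional, or $IE = 0$. In the second case, $E$ is an admissible $C$-bimodule of rank one and slope $-\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use local duality \cite{Ye, VdB}: for a finitely generated graded module $M$, there is a natural isomorphism
$$\Ext^j_A(M,A) \cong H^{d-j}_{\fm}(M)^{\ast}(\ell).$$
By \cite{AV, AZ}, for $i \geq 1$ the module $H^{i+1}_{\fm}(\fc(a,-))$ takes the value $H^i(X, L_a^{-1} \otimes L_e)$ at $e$. Also $H^0_{\fm}(C) = 0$, and $H^1_{\fm}(C) = B/C$. So $H^{i+1}_{\fm}(C)$ is finite dimensional for $i < g$, non-zero for $i = g$, and zero for $i > g$. Therefore $c \geq 0$, and $\Ext^j_A(C,A)$ is zero for $j < c$ and finite dimensional for $j > c$.

By Serre duality on $X$, we have $H^g(X, L_a^{-1} \otimes L_e)^{\ast} \cong \Hom(L_e, L_a)$, naturally in $a$. This identifies $E$ with $B(\ell)$ as a right module.

(2) The left $A$-module $E$ is finitely generated, and so is the right $C$-module $E$. Computing $T_j$ from a finite free resolution of either argument shows that $T_j$ is finitely generated on both sides. So it is admissible.

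Since $C$ is a perfect $A$-module, we have $\RHom_A(C,C) \cong C \otimes^L_A \RHom_A(C,A)$. By the proof of (1), $T_j$ therefore agrees with $\Ext_A^{c-j}(C,C)$ in large degree. This vanishes for $j > c$ and equals $C$ for $j = c$. The rank and the slope of $T_c$ can now be read off from \eqref{hilb}.

(3) The $C$-bimodule $E/IE$ is admissible. If it is infinite dimensional, then \eqref{hilb} and (1) give $\dim (IE)_n = o(n^g)$. Since $B$ is a domain, every non-zero submodule of $B(\ell)$ contains a shifted copy of $C$. Hence $IE = 0$. The rank and the slope follow from $\dim E_n = D(n+\ell)^g$.
\end{proof}

\subsection{The Artin-Rees property}

Recall that $I$ has the \emph{left Artin-Rees property} if, for every finitely generated left module $M$ and every submodule $M'$, there is an $m$ with $M' \cap I^mM \subseteq IM'$. We only need this for graded modules. It holds, for instance, if $I$ is generated by a centralizing sequence or by normal elements, or if its Rees ring is left noetherian \cite[\S 4.2]{MR}. The following consequence is standard.

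\begin{lemma}\label{detect}
Suppose that $I$ has the left Artin-Rees property. There is an $m$ such that the natural maps
$$T_j = \Tor_j^A(C,E) \lra \Tor_j^{A/I^m}(C, E/I^mE)$$
are injective.
\end{lemma}

\begin{proof}
Let $F$ be a resolution of the left module $E$ by finitely generated free modules, of length at most $d$, and put $F^{(m)} = F/I^mF$. Given $m$, repeated use of the Artin-Rees property gives an $m' > m$ such that
$$\partial F_i \cap I^{m'}F_{i-1} \subseteq I^m\partial F_i \qquad \text{for all } i > 0.$$
If $x \in F_i$ and $\partial x \in I^{m'}F_{i-1}$, it follows that $x \in I^mF_i + \partial F_{i+1}$. So $F^{(m')} \to F^{(m)}$ is zero on $H_i$ for all $i > 0$.

Starting from $m = 1$, apply this $d$ times. Let $m$ be the exponent obtained, and put $R = A/I^m$. In $D(R)$, a composition of $d$ maps which vanish on homology, between complexes with homology in degrees $1, \dots, d$, is zero. Hence $F^{(m)} \to F^{(1)}$ factors in $D(R)$ through $H_0(F^{(m)}) = E/I^mE$. Applying $C \otimes_R^L -$, we obtain
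$$F^{(1)} = C \otimes^L_R F^{(m)} \lra C \otimes_R^L E/I^mE \lra C \otimes^L_R F^{(1)} \lra F^{(1)}.$$
The last arrow is multiplication, and the composition is the identity. The first arrow induces the natural maps on homology, so these are injective.
\end{proof}

\subsection{The non-embedding theorem}

\begin{theorem}\label{main}
Let $X$ be an abelian variety of Picard number one and dimension at least two, $L$ an ample line bundle, and $\sigma$ a translation of infinite order. Let $A$ be a noetherian Artin-Schelter regular algebra. Then there is no graded homomorphism $A \to B(X,L,\sigma)$ which is surjective in large degree and whose kernel has the left or the right Artin-Rees property.
\end{theorem}

\begin{proof}
Suppose that there is one. Passing to opposite rings if necessary, we may assume that the kernel $I$ has the left Artin-Rees property. Choose $m$ as in Lemma \ref{detect}.

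If $E/IE$ were finite dimensional, the same would hold for $E/I^mE$, and hence for $\Tor_c^{A/I^m}(C, E/I^mE)$. This is impossible, since $T_c$ is infinite dimensional. By Lemma \ref{dual} (3), $E$ is thus a $C$-bimodule of slope $-\ell$.

Let $\fa$ and $\fr$ be the $\Z$-algebras of $A$ and $A/I^m$, and let $\fr \to \ft$ be as in Theorem \ref{linear}. Consider
$$K(\fa, E) \lra K(\fr, E) \lra K(\ft, E).$$
The first arrow is injective on homology, by Lemma \ref{detect} and the exactness of $\pi$. The second is a quasi-isomorphism, by Lemma \ref{bar} (2). So we obtain an injection
\begin{equation}\label{inj}
\pi T_c \lra \bigoplus_{\nu} H_c(K^{\nu}(\ft, E)).
\end{equation}

Choose a graded homotopy equivalence from $A \otimes V_{\bullet} \otimes A$ to the normalized bar resolution of $A$. It sends $V_c$ into the part of $A \otimes A_+^{\otimes c} \otimes A$ in which the middle factors have total degree at most $t_c$. It induces a quasi-isomorphism
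$$\pi(C \otimes V_{\bullet} \otimes E) \lra K(\fa, E).$$
In degree $c$, this map lands in the summands with $a_c - a_0 \leq t_c$. By the bound in Theorem \ref{linear}, these summands are sent into $\bigoplus_{\nu \leq t_c} K^{\nu}(\ft, E)$.

So \eqref{inj} involves only weights $\nu \leq t_c$. By Lemma \ref{bar} (1), $\pi T_c$ is supported on graphs of slope at most $t_c - \ell$. This number is negative by \eqref{degrees}, since $c < d$. But $\pi T_c$ is non-zero and of slope $0$, by Lemma \ref{dual} (2). This is a contradiction.
\end{proof}

\subsection{Small dimensions}

In homological degrees below $g$, slopes can be bounded without passing to a thickening. No hypothesis on $I$ is needed for this.

\begin{proposition}\label{low}
For $j < g$, all slopes of $T_j$ are at most $t_j - \ell$.
\end{proposition}

\begin{proof}
The complex $K = \pi(C \otimes V_{\bullet} \otimes E)$ has homology sheaves $\pi T_j$. By Lemma \ref{dual} (1), its term $K_p$ is a direct sum of line bundles $L_{a,b}$ with $b - a \leq t_p - \ell$.

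Suppose that $\pi T_j$ is non-zero along a graph $\Delta_y$ of slope $\mu > t_j - \ell$. Let $p \leq j$ be the least degree in which $K$ has homology along $\Delta_y$, and let $\cH$ be the summand of $\pi T_p$ supported there. In the derived category, $K$ splits according to the disjoint graphs which support its homology. So there is a non-zero morphism $K \to \cH[p]$.

On the other hand, $\Hom(K, \cH[p])$ is filtered by subquotients of the groups $\Ext^i(K_{p-i}, \cH)$ with $0 \leq i \leq p$. Here $i < g$ and $t_{p-i} - \ell < \mu$, so all these groups vanish by \eqref{vanish}. This is a contradiction.
\end{proof}

\begin{theorem}\label{small}
Let $X$, $L$ and $\sigma$ be as in Theorem \ref{main}, with $\dim X = g$. Let $A$ be a noetherian Artin-Schelter regular algebra of dimension $d$ which admits a graded homomorphism to $B(X,L,\sigma)$ that is surjective in large degree.
\begin{enumerate}
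\item We have $d \geq 2g+1$.
\item If $g = 2$, and $A$ is generated in degree one and has Gelfand-Kirillov dimension $d$, then $d \geq 6$. In particular, $A$ is not a quantum $\PP^4$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The bimodule $T_c$ has slope $0$, and $0 > t_c - \ell$. By Proposition \ref{low}, we have $c \geq g$.

(2) Suppose that $d = 5$, so that $c = 2$, $t_1 = 1$ and $\ell \geq 5$. On Hilbert series, the complex $C \otimes V_{\bullet} \otimes E$ gives
$$\sum_j (-1)^j H_{T_j}(t) = H_C(t)H_E(t)H_A(t)^{-1}.$$
At $t = 1$, the series $H_C$ and $H_E$ have poles of order $3$, and $H_A$ has a pole of order $5$. So the alternating sum of the Hilbert polynomials of the $T_j$ is constant.

By Lemma \ref{dual}, the Hilbert polynomial of $T_2$ is $Dn^2$, that of $T_0 = E/IE$ is $\epsilon D(n+\ell)^2$ with $\epsilon \in \{0,1\}$, and those of the $T_j$ with $j > 2$ are zero. Let $\mu_1, \dots, \mu_r$ be the slopes of $T_1$. Then
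$$n^2 - \sum_{i=1}^r (n - \mu_i)^2 + \epsilon(n+\ell)^2$$
is constant. This means that $r = 1 + \epsilon$ and $\sum_i \mu_i = -\epsilon\ell$. Proposition \ref{low} gives $\mu_i \leq 1 - \ell$, and therefore
$$-\epsilon\ell \leq (1+\epsilon)(1-\ell).$$
So $\ell \leq 1 + \epsilon \leq 2$, a contradiction.
\end{proof}

\begin{remark}\label{open}
We do not know whether Theorem \ref{main} holds without the Artin-Rees hypothesis. The hypothesis is used only in Lemma \ref{detect}. If it fails, then $X$ may be linked to other subschemes, such as families of fat points, and these would have to be included in the thickening. The analogue of \eqref{key} then involves the vector bundles underlying such families. We see no reason for those bundles to be semi-homogeneous.
\end{remark}

\end{document}
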